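# The sharp lifespan of semilinear waves outside a planar obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai, Liu, Wakasa and Wang proved upper bounds for the lifespan of small solutions of $u_{tt}-\Delta_gu=|u|^p$ in planar exterior domains, for nonnegative data and under a hypothesis on the metric. We prove the matching lower bounds for the flat metric. This determines the order of the lifespan for every nontrapping obstacle, every $p$ up to and including the Strauss exponent, and all nonzero finite-energy data of bounded support. For $1<p<2$ and generic data the result holds for trapping obstacles too. We also prove their hypothesis for every long-range asymptotically Euclidean metric, and obtain the upper bounds in every dimension $n\ge2$.

## 1. Introduction

Let $n\ge2$. Let $\mathcal K\subset\mathbb R^n$ be the closure of a bounded smooth open set, possibly empty or disconnected, such that $\Omega=\mathbb R^n\setminus\mathcal K$ is connected. Let $g$ be a smooth Riemannian metric on $\overline\Omega$ such that, for some $\kappa\in(0,1)$,
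$$|\partial^\alpha(g_{jk}-\delta_{jk})|\lesssim\langle x\rangle^{-\kappa-|\alpha|},\qquad|\alpha|\le2.\tag{1.1}$$
We consider
$$u_{tt}-\Delta_gu=|u|^p,\qquad u|_{\partial\Omega}=0,\qquad(u,u_t)|_{t=0}=\varepsilon(u_0,u_1).\tag{1.2}$$
Throughout, $(u_0,u_1)\in H^1_0(\Omega)\times L^2(\Omega)$ is real, is not $(0,0)$, and has bounded support. Put
$$\gamma=2+(n+1)p-(n-1)p^2,\qquad T_*(\varepsilon)=\big(\varepsilon^{-1}\log\varepsilon^{-1}\big)^{\frac{p-1}{3-p}}\quad(p<2).$$
We assume $1<p\le p_c$, where the Strauss exponent $p_c$ is the positive root of $\gamma$.

Solutions lie in $C([0,T);H^1_0)\cap C^1([0,T);L^2)$. For $n\le4$ we have $H^1\subset L^{2p}$, and the standard energy argument gives a unique maximal solution. It conserves energy, propagates with speed one, and continues while its $H^1\times L^2$ norm is bounded. For $n\ge5$ we make energy conservation and speed one part of the definition. The lifespan $T(\varepsilon)$ is the supremum of the existence times.

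### Previous results

On $\mathbb R^2$, Zhou [Z] showed that the lifespan has order $\varepsilon^{-2p(p-1)/\gamma}$ for $2<p<p_c$, and that its logarithm has order $\varepsilon^{-p(p-1)}$ for $p=p_c$. For positive data the order is $\varepsilon^{-1}(\log\varepsilon^{-1})^{-1/2}$ when $p=2$ [Li], and $\varepsilon^{-(p-1)/(3-p)}$ when $p<2$ [T, IKTW].

Outside a nontrapping planar obstacle, Smith, Sogge and Wang [SSW] proved global existence above $p_c$. The best lifespan result known to me is that of Lai, Liu, Wakasa and Wang [LLWW]. For nonnegative data with $u_1\not\equiv0$, outside a Jordan curve, they proved
$$T(\varepsilon)\le\begin{cases}CT_*(\varepsilon),&1<p<2,\\ C\varepsilon^{-2p(p-1)/\gamma},&2\le p<p_c,\\ \exp(C\varepsilon^{-p(p-1)}),&p=p_c.\end{cases}\tag{1.3}$$
Their metric is a short-range perturbation of a radial one. They assume a hypothesis (H) on solutions of $\Delta_g\phi=\lambda^2\phi$, which they verify when the perturbation decays exponentially. They list the lower bounds as open for all $p$, and they expect (1.3) to be sharp at least for nontrapping obstacles and $2<p\le p_c$.

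For obstacles in dimensions $n\ge3$, upper bounds are proved in [ZH, LZ1, LZ2, SW]. In the critical case with $n=3,4$, these works require the obstacle to be a ball. Without an obstacle, Wakasa and Yordanov [WY] and Liu and Wang [LW] treat metrics whose nonradial part decays exponentially. Polynomial decay is posed as a problem in [LW, Remark 1.2].

### New results

Let $\phi_0$ be the positive harmonic function on $(\Omega,g)$ that vanishes on $\partial\Omega$. It is unique up to a constant factor (Section 2). Set
$$m=\int_\Omega u_1\phi_0\,dV_g.$$

**Theorem 1 (sharp lifespan).** *Let $n=2$, let $g$ be Euclidean, and let $\mathcal K\ne\emptyset$. The following hold for small $\varepsilon>0$.*

*(a) If $1<p<2$ and $m\ne0$, then for every obstacle, $T(\varepsilon)\simeq T_*(\varepsilon)$.*

*(b) If $\mathcal K$ is nontrapping, and either $2\le p<p_c$, or $1<p<2$ and $m=0$, then $T(\varepsilon)\simeq\varepsilon^{-2p(p-1)/\gamma}$.*

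*(c) If $\mathcal K$ is nontrapping and $p=p_c$, then $\log T(\varepsilon)\simeq\varepsilon^{-p(p-1)}$.*

Nontrapping means that the generalized billiard rays leave each ball in uniformly bounded time. Thus all three bounds in (1.3) are sharp. For positive data and $p\le2$, the obstacle lengthens the lifespan by a power of $\log\varepsilon^{-1}$.

**Theorem 2 (upper bounds without (H)).** *Let $n\ge2$ and assume (1.1). Suppose that at least one of the following holds:*

*(i) $u_0,u_1\ge0$; (ii) $m\ne0$; (iii) $g$ is Euclidean outside a bounded set.*

*Then, for small $\varepsilon>0$,*
$$T(\varepsilon)\le C\varepsilon^{-2p(p-1)/\gamma}\quad(p<p_c),\qquad T(\varepsilon)\le\exp(C\varepsilon^{-p(p-1)})\quad(p=p_c).$$
*If $n=2$, $\mathcal K\ne\emptyset$, $p<2$ and $m>0$, then also $T(\varepsilon)\le CT_*(\varepsilon)$.*

Theorem 2 makes the main theorem of [LLWW] unconditional, allows nonradial long-range metrics, and gives the blow-up result asked for in [LW]. We do not prove lower bounds for nonflat metrics, or for trapping obstacles outside case (a).

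### Methods

The upper bounds use the test function method of [YZ], with a superposition of test functions in the critical case as in [WY, LLWW]. The new steps are a barrier construction, and a comparison of two test functions that removes the sign condition.

The lower bounds combine John's weighted supremum norms [J] with the classical cutoff method for exterior problems (see, for example, [K]). We measure $u$ in $L^{2p}$ on circles and in $H^1$ near the obstacle. With these norms the cutoff method loses neither derivatives nor logarithms. For trapping obstacles we truncate at frequency $c\log T$, as in Burq's proof of logarithmic decay [B].

We write $L=-\Delta_g$ with Dirichlet conditions, and $p'=p/(p-1)$. Put $\ell(t)=\log(e+t)$ if $n=2$ and $\mathcal K\ne\emptyset$, and $\ell=1$ otherwise. Constants may depend on the geometry, on $p$ and on the data, but not on $\varepsilon$ or $T$. Auxiliary notation in Sections 2–3 is independent of that in Sections 4–5.

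## 2. Test functions

Fix $s_0$ so large that $\{|x|<s_0\}$ contains $\mathcal K$ and the support of the data. In case (iii), also require $g$ to be Euclidean outside this ball. Put $\Sigma=\{|x|=s_0\}$ and $\Omega_0=\Omega\cap\{|x|<s_0\}$.

**Lemma 3.** *If $s_0$ is large, there is a smooth function $s\ge s_0$ on $\{|x|\ge s_0\}$, equal to $s_0$ on $\Sigma$, with*
$$s\simeq|x|,\qquad|\nabla s|_g=1,\qquad\Big|\Delta_gs-\frac{n-1}s\Big|\le\omega(s):=Cs^{-1-\kappa}.$$

*Proof.* By (1.1), $\operatorname{Hess}_g|x|^2\ge g$ for $|x|\ge s_0$. Let $x(s)$, $s\ge s_0$, be a unit-speed geodesic leaving $\Sigma$ in the outward normal direction. Then $|x(s)|^2\ge s_0^2+(s-s_0)^2/2$, and so $s/2\le|x(s)|\le2s$.

In a parallel frame, the shape operator $S$ of the parallel hypersurfaces satisfies the Riccati equation
$$S'+S^2=O(s^{-2-\kappa}),\qquad s_0S(s_0)=I+O(s_0^{-\kappa}),$$
with constants independent of $s_0$. Hence $Y=sS-I$ satisfies $(sY)'=-Y^2+O(s^{-\kappa})$. As long as $|Y|\le As^{-\kappa}$, integration gives $|Y|\le C(1+A^2s_0^{-\kappa})s^{-\kappa}$. With $A=3C$ and $s_0$ large, the bound therefore persists for all $s$. In particular there are no focal points.

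The normal exponential map $\Sigma\times[s_0,\infty)\to\{|x|\ge s_0\}$ is thus a proper local diffeomorphism, hence a covering. Points of $\Sigma$ have one preimage, so it is a diffeomorphism. Its second coordinate $s$ satisfies $|\nabla s|_g=1$ and $\Delta_gs=\operatorname{tr}S$. ∎

The level sets of $s$ consequently have area $\simeq s^{n-1}$. Extend $s$ by the constant $s_0$ on $\Omega_0$. Let $d(x)=\min(1,\operatorname{dist}(x,\mathcal K))$, with $d=1$ if $\mathcal K=\emptyset$.

**Proposition 4.** *For $0\le\lambda\le1$ there are smooth solutions of $\Delta_g\phi_\lambda=\lambda^2\phi_\lambda$ such that, uniformly in $\lambda$,*
$$\phi_\lambda\simeq d\;\ell\big(\min(s,\lambda^{-1})\big)\,\langle\lambda s\rangle^{-\frac{n-1}2}e^{\lambda s}.\tag{2.1}$$

*Proof.* Put $\nu=1$ if $\mathcal K\ne\emptyset$, and $\nu=\lambda^2$ otherwise.

*The model solution.* Let $f''+\frac{n-1}sf'=\lambda^2f$, with $f(s_0)=1$ and $f'(s_0)=\nu$. Then $f'\ge0$ and
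$$\nu(s_0/s)^{n-1}\le f'\le\nu(s_0/s)^{n-1}+\lambda^2sf.$$
Gronwall's inequality gives $f\simeq\ell(s)$ for $\lambda s\le s_0$. Also $f'\lesssim\lambda f$ at $s=s_0/\lambda$.

As a function of $y=\lambda s\ge s_0$, $f$ solves the modified Bessel equation obtained by setting $\lambda=1$. Its solutions with Cauchy data $(1,0)$ and $(0,1)$ at $y=s_0$ are nonnegative and $O(y^{-(n-1)/2}e^y)$. The first is increasing, so it is comparable to this bound. Thus $f$ is comparable to the right side of (2.1) without the factor $d$.

*The interior.* Solve $\Delta_gw_\lambda=\lambda^2w_\lambda$ in $\Omega_0$, with $w_\lambda=0$ on $\partial\Omega$ and $w_\lambda=1$ on $\Sigma$. There are constants $c_\pm>0$ such that
$$w_\lambda\simeq d,\qquad c_+\nu\le\partial_sw_\lambda\le c_-\nu\quad\text{on }\Sigma,$$
where $\partial_s$ is the outward normal derivative. If $\mathcal K\neq\emptyset$, this follows from $w_1\le w_\lambda\le w_0\le1$ and Hopf's lemma. If $\mathcal K=\emptyset$, use also $-\Delta_g(1-w_\lambda)\simeq\lambda^2$.

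*Barriers.* Define $f_\pm$ by
$$f_\pm''+\Big(\frac{n-1}s\pm\omega\Big)f_\pm'=\lambda^2f_\pm,\qquad f_\pm(s_0)=1,\quad f_\pm'(s_0)=c_\pm\nu.$$
The first-order systems for $(f_\pm,f'_\pm)$ have nonnegative off-diagonal coefficients, so they obey the comparison principle. Let $\Theta=\int_{s_0}^s\omega$, which is bounded. For both systems, $e^{\Theta}(f,f')$ is a supersolution and $e^{-\Theta}(f,f')$ is a subsolution. Hence $f_\pm\simeq f$ and $f'_\pm\ge0$.

Let $\Phi_\pm$ equal $w_\lambda$ in $\Omega_0$ and $f_\pm(s)$ outside. By Lemma 3 and the signs of the jumps in the normal derivative,
$$\pm(\lambda^2-\Delta_g)\Phi_\pm\ge0$$
weakly. Choose $c>0$, independent of $\lambda$, with $c\Phi_-\le\Phi_+$. The solution on $\{s<N\}$ with boundary values $\Phi_+$ lies between $c\Phi_-$ and $\Phi_+$. By elliptic estimates, a subsequence converges as $N\to\infty$ to the required $\phi_\lambda$. ∎

**Uniqueness of $\phi_0$.** Let $\phi>0$ be harmonic and vanish on $\partial\Omega$. By Harnack's inequality, $\phi/\phi_0$ is comparable to a constant $c_N$ on $\{|x|=N\}$, uniformly in large $N$. By the maximum principle the same holds inside. Evaluating at one point gives $c_N\simeq1$, so $\phi\simeq\phi_0$. If $\phi-(\inf\phi/\phi_0)\phi_0$ were nonzero, it would be positive and hence $\gtrsim\phi_0$, which is impossible.

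It follows that $\phi_\lambda\to c\phi_0$ locally uniformly, with $c>0$, along some sequence $\lambda\to0$.

**Hypothesis (H) always holds.** The metrics of [LLWW] are $K(r)^2dr^2+r^2d\theta^2+O(r^{-\rho_2})$ on $\{r>R\}$, with $\rho_2>1$, and they satisfy (1.1). Put $\tilde s=\int_R^rK$. Integrating $|\nabla\tilde s|_g\le1+Cr^{-\rho_2}$ along the normal geodesics gives $\tilde s\le s+C$. Radial segments have length $\tilde s+O(1)$, so $s\le\tilde s+C$. Therefore (2.1), divided by $\ell(1/\lambda)$, is exactly (H).

## 3. Proof of Theorem 2

Spatial integrals are taken with respect to $dV_g$. The solution is supported in $D=\{s\le t+s_0\}$. Put $\psi_\lambda=e^{-\lambda t}\phi_\lambda$.

**Lemma 5.** *There are $\lambda\in(0,1]$ and a solution of $\Delta_g\phi=\lambda^2\phi$ with $|\phi|\le\phi_\lambda$ and*
$$a_0:=\int(u_1+\lambda u_0)\phi>0.$$

*Proof.* In case (i) take $\phi=\phi_1$. In case (ii) take $\phi=\pm\phi_\lambda$ for a suitable small $\lambda$.

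In case (iii), $s=r=|x|$ for $r\ge s_0$. Let $Y$ be a real normalized spherical harmonic of degree $k$, and put $v=r^{1-n/2}I_{k+n/2-1}(\lambda r)Y$. Let $\zeta$ be smooth, with $\zeta=0$ for $r\le s_0$ and $\zeta=1$ near infinity. Then
$$\phi=\zeta v+(\lambda^2+L)^{-1}[\Delta,\zeta]v$$
solves the equation, and $|\phi|\le C_{\lambda,Y}\phi_\lambda$.

Let $w=(\lambda^2+L)^{-1}(u_1+\lambda u_0)$. For $r\ge s_0$ its $Y$-component is $c_Yr^{1-n/2}K_{k+n/2-1}(\lambda r)$. Green's formula and the Wronskian of the Bessel functions $I$ and $K$ give $\int(u_1+\lambda u_0)\phi=c_Y$.

If the lemma fails, then $w=0$ in $\{r\ge s_0\}$ for every $\lambda\in(0,1]$. But $w$ is the Laplace transform of the linear wave with data $(u_0,u_1)$. That wave therefore stays in $\{r\le s_0\}$ for all $t\ge0$. On the other hand, $L$ has no eigenvalues, by Rellich's theorem and unique continuation. By the RAGE theorem, the local energy tends to zero in time average. This contradicts conservation of the nonzero total energy. ∎

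From now on $T\ge2$, and the solution exists beyond time $2T$. Define
$$P(T)=\int_{T/2}^T\!\int|u|^p\phi_0,\qquad A(T)=\frac{P(T)}{T^{n-(n-1)p/2}\,\ell(T)}.$$

**Step 1: an upper bound for $A$.** Take $0\le\eta\in C_c^\infty(1/4,2)$ with $\eta=1$ on $[1/2,1]$. Test the equation with $\eta(t/T)^{2p'}\phi_0$. For $I=\iint|u|^p\eta(t/T)^{2p'}\phi_0$, Hölder's inequality gives
$$I\lesssim T^{-2}I^{1/p}\big(T^{n+1}\ell(T)\big)^{1/p'}.$$
Thus
$$P(T)\lesssim T^{n+1-2p'}\ell(T),\qquad\text{that is,}\qquad A(T)\lesssim T^{-\gamma/(2(p-1))}.\tag{3.1}$$

**Step 2: pairing with linear waves.** For a smooth linear wave $\Psi$ vanishing on $\partial\Omega$, put $J_\Psi(t)=\int(u_t\Psi-u\Psi_t)$. Then
$$J_\Psi'=\int|u|^p\Psi,\qquad J_\Psi=\frac d{dt}\int u\Psi-2\int u\Psi_t.\tag{3.2}$$
Write $y=1+t+s_0-s$. Suppose that, for some nonincreasing $H$,
$$T^{-1}|\Psi|+|\Psi_t|\lesssim d\,T^{-\frac{n-1}2}H(y)\quad\text{in }D\cap\{T/2\le t\le T\}.\tag{3.3}$$
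We claim that, for each interval $\mathcal I\subset[T/2,T]$ of length $T/4$,
$$\big(\inf_{\mathcal I}J_\Psi\big)_+^p\lesssim A(T)\,\|H\|^p_{L^{p'}(1,T+1)}.\tag{3.4}$$
Indeed, average the second identity in (3.2) against a bump function on $\mathcal I$, and use Hölder's inequality. With the integral taken over the region in (3.3), this gives
$$\inf_{\mathcal I}J_\Psi\le CT^{-\frac{n+1}2}P(T)^{1/p}\Big(\iint\phi_0^{1-p'}d^{p'}H^{p'}\Big)^{1/p'}.$$
We have $\phi_0^{1-p'}d^{p'}\lesssim\ell(s)^{1-p'}$ and $s^{n-1}\ell(s)^{1-p'}\lesssim T^{n-1}\ell(T)^{1-p'}$. So the integral is $\lesssim T^n\ell(T)^{1-p'}\|H\|_{p'}^{p'}$, which proves (3.4).

**Step 3: a lower bound for $A$.** We claim that for small $\varepsilon$,
$$A(T)\gtrsim\varepsilon^p.\tag{3.5}$$
Take $\lambda,\phi,a_0$ from Lemma 5. Put $\Psi=e^{-\lambda t}\phi$ and $Q(t)=\int_0^t\int|u|^p\psi_\lambda$. By (3.2),
$$Q(t)\le\varepsilon a_0/2\quad\Longrightarrow\quad J_\Psi(t)\ge\varepsilon a_0/2.$$

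Let $0<\mu\le\lambda/2$. By (2.1), $|J_{\psi_\mu}(0)|\le C\varepsilon$, and in $D\cap\{t\ge1/\mu\}$,
$$\psi_\lambda/\psi_\mu\lesssim(\mu+s^{-1})^{\frac{n-1}2}e^{-\lambda(t-s)/2}\lesssim\mu^{1/2}.$$
These constants do not depend on $\mu$.

On $[0,1/\mu]$, energy conservation, the Sobolev inequality on a bounded set, and continuity give $\|u\|_{H^1}\le C_\mu\varepsilon$ for small $\varepsilon$. Hence $Q\le C_\mu\varepsilon^p\le\varepsilon a_0/4$ there. If we choose first $\mu$ and then $\varepsilon$ small, we obtain
$$Q(t)\ge\varepsilon a_0/2\quad\Longrightarrow\quad J_{\psi_\mu}(t)\ge-C\varepsilon+c\mu^{-1/2}\varepsilon a_0\ge\varepsilon.$$

Since $Q$ is monotone, one of the two alternatives holds throughout one half of $[T/2,T]$. Both $\Psi$ and $\psi_\mu$ satisfy (3.3) with $H=e^{-\mu y/2}$. So (3.4) gives (3.5).

For $p<p_c$, (3.1) and (3.5) yield $T\lesssim\varepsilon^{-2p(p-1)/\gamma}$.

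**Step 4: the critical case.** Let $p=p_c$, so that $q:=\frac{n-1}2-\frac1p=n-\frac{(n-1)p}2>0$. Set
$$\Psi_*=\sum_{\lambda\in\{1,1/2,1/4,\dots\}}\lambda^q\,\ell(1/\lambda)^{-1}\psi_\lambda.$$
We work in $D\cap\{t\ge1\}$. A term with $\lambda\simeq1/t$ gives $\Psi_*\gtrsim\phi_0t^{-q}/\ell(t)$. By (2.1),
$$\psi_\lambda/\ell(1/\lambda)\lesssim d\,\langle\lambda t\rangle^{-\frac{n-1}2}e^{-\lambda y/2}.$$
Summing gives $\Psi_*\lesssim d\,t^{-q}$ and $|\partial_t\Psi_*|\lesssim d\,t^{-(n-1)/2}y^{-1/p'}$. Hence (3.3) holds with $H=y^{-1/p'}$.

Suppose the solution exists beyond time $2^{2N+1}$. For $1\le j\le2N$, put $A_j=A(2^j)$ and $S_j=A_1+\dots+A_j$. By (3.1) and (3.5), $\varepsilon^p\lesssim A_j\lesssim1$. By (3.2), $J_{\Psi_*}(t)\ge cS_{j-1}-C\varepsilon$ for $t\ge2^{j-1}$.

We may assume $N\ge C'\varepsilon^{1-p}$ with $C'$ large, since otherwise $N\lesssim\varepsilon^{-p(p-1)}$ already. Then (3.4) gives
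$$S_{j-1}^p\lesssim N^{p-1}A_j\qquad(N<j\le2N).$$
For a small constant $c'$, the numbers $x_j=c'S_j/N$ therefore satisfy
$$x_j\ge x_{j-1}+x_{j-1}^p,\qquad x_j\le1,\qquad x_N\gtrsim\varepsilon^p.$$
The first two inequalities imply $x_{j-1}^{1-p}-x_j^{1-p}\ge c_p>0$. Summing gives $N\lesssim x_N^{1-p}\lesssim\varepsilon^{-p(p-1)}$, as required.

**Step 5: the case $n=2$, $\mathcal K\neq\emptyset$, $p<2$.** The function $M(t)=\int u\phi_0$ satisfies $M''=\int|u|^p\phi_0\ge0$ and $M'(0)=\varepsilon m$. By Hölder's inequality and (3.1),
$$\min_{[T/2,T]}|M|\lesssim T^{-1}P(T)^{1/p}\big(T^3\ell(T)\big)^{1/p'}\lesssim T^{4-2p'}\ell(T).\tag{3.6}$$
If $m>0$, then $M(t)\ge\varepsilon(mt-C)$. For large $T$ this gives $\varepsilon\lesssim T^{-(3-p)/(p-1)}\ell(T)$, and so $T\lesssim T_*(\varepsilon)$. ∎

## 4. Linear waves outside a planar obstacle

From now on $n=2$, $g$ is Euclidean and $\mathcal K\ne\emptyset$. After a translation and a dilation, we may assume that $B_1\subset\mathcal K\subset B_R$ and that the data are supported in $B_R$. Functions on $\Omega$ are extended by zero.

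Put $R'=R+2$ and $B=B_{R'}$. Fix $\chi\in C_c^\infty(B)$ with $\chi=1$ on $B_{R+1}$. Write
$$r=|x|,\qquad\tau=t+R',\qquad b=\tau-r,\qquad\Gamma=\{t\ge0,\ 1\le r\le t+R\}.$$
The solution is supported in $\Gamma$, where $b\ge2$. Let
$$[f]_q(r)=\|f(r\,\cdot)\|_{L^q(\mathbb S^1)},\qquad[f]=[f]_{2p}.$$
By the trace theorem, $[f](r)\lesssim\|f\|_{H^1}$ for $r\geq1$, locally uniformly in $r$.

Let $S(t)=\sin(t\sqrt L)/\sqrt L$ and $EF(t)=\int_{-\infty}^tS(t-s)F(s)\,ds$. Let $S_0$ and $E_0$ be the corresponding operators on $\mathbb R^2$, so that
$$E_0F(t,x)=\frac1{2\pi}\iint_{|x-y|<t-s}\frac{F(s,y)\,dy\,ds}{\sqrt{(t-s)^2-|x-y|^2}}.\tag{4.1}$$

### Local decay

For $\zeta\in C_c^\infty(\mathbb R^2)$, let $\mathcal R(\lambda)=\zeta(L-\lambda^2)^{-1}\zeta$, continued from $\operatorname{Im}\lambda>0$. It is holomorphic near each real $\lambda\ne0$ [DZ, Chapter 4]. We use three published results.

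**(R1)** (Christiansen–Datchev [CD, Theorem 1 and the remarks after it].) As $\lambda\to0$ with $\operatorname{Im}\lambda\ge0$,
$$\mathcal R(\lambda)=B_0+c\,\frac{\zeta\phi_0\otimes\zeta\phi_0}{\log\lambda-c_0}+O(\lambda^2\log\lambda)$$
as operators $L^2\to H^1$. Here $B_0$, $c$ and $c_0$ are independent of $\lambda$, and the expansion may be differentiated.

**(R2)** (Burq [B].) For every smooth obstacle with connected complement, $\mathcal R$ is holomorphic in $\{|\operatorname{Re}\lambda|\ge C,\ |\operatorname{Im}\lambda|\le e^{-C|\operatorname{Re}\lambda|}\}$, and $\|\mathcal R\|_{L^2\to L^2}\lesssim e^{C|\lambda|}$ there.

**(R3)** (Vainberg [V], Melrose–Sjöstrand [MS]; see also [DZ, §4.6].) For nontrapping obstacles, $\mathcal R$ is holomorphic in $\{|\operatorname{Re}\lambda|\ge C,\ |\operatorname{Im}\lambda|\le1\}$, and $\|\mathcal R\|_{L^2\to L^2}\lesssim|\lambda|^{-1}$ there.

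By elliptic estimates and Cauchy's inequalities, for $j\le2$ and real $\lambda$ bounded away from $0$,
$$\|\partial_\lambda^j\mathcal R\|_{L^2\to H^1}+|\lambda|\,\|\partial_\lambda^j\mathcal R\|_{L^2\to L^2}\lesssim\begin{cases}e^{C|\lambda|}&\text{always},\\1&\text{if }\mathcal K\text{ is nontrapping.}\end{cases}\tag{4.2}$$

Fix a smooth $\eta(t)$ with $\eta=0$ for $t\le0$ and $\eta=1$ for $t\ge1$. Fix an even $\varphi\in C_c^\infty(\mathbb R)$ that equals $1$ near $0$ and has small support. For a linear Dirichlet wave $z$ and $\Lambda\ge1$, put
$$\tilde z=\eta z,\qquad\tilde z_\Lambda=\varphi(D_t/\Lambda)\tilde z,\qquad k_\mu(t)=\langle t\rangle^{-2}+\mu\,\mathbf 1_{t\ge0}\,\langle t\rangle^{-1}\ell(|t|)^{-2}.$$
The local decay rate $1/(t\log^2t)$ is well known [V, CDY]. We need it in the following form.

**Lemma 6.** *Let $z$ have data $(f_0,f_1)$ bounded in $H^1_0\times L^2$ and supported in $B$. Let $\mu=|\int f_1\phi_0|$. Then for $t\in\mathbb R$,*
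$$\|\tilde z_1(t)\|_{H^1(B)}\lesssim k_\mu(t),\qquad\|(\tilde z_\Lambda-\tilde z_1)(t)\|_{H^1(B)}\lesssim e^{C\Lambda}k_0(t).\tag{4.3}$$
*If $\mathcal K$ is nontrapping, then for $t\ge0$,*
$$\|z(t)\|_{H^1(B)}\lesssim k_\mu(t).\tag{4.4}$$

*Proof.* The function $h=\Box\tilde z=\eta''z+2\eta'z_t$ is bounded in $L^2$ and supported in $[0,1]\times B_{R'+1}$. Since $\int z\phi_0$ is affine in $t$, we have $\iint h\phi_0=\int f_1\phi_0$. Take $\zeta=1$ on $B_{R'+1}$. The time Fourier transform of $\zeta\tilde z$ is $\mathcal R(\lambda)\hat h(\lambda)$, where $\hat h=\int e^{i\lambda t}h\,dt$.

By (R1),
$$\varphi\mathcal R\hat h=\varphi B_0\hat h(0)+c\Big(\int f_1\phi_0\Big)e(\lambda)\,\zeta\phi_0+e_1(\lambda),\qquad e(\lambda)=\frac{\varphi(\lambda)}{\log\lambda-c_0},$$
where $\|\partial_\lambda^je_1\|_{H^1}\lesssim|\lambda|^{1-j}$ for $j\le3$. The first term has a rapidly decreasing inverse transform. A dyadic decomposition shows that $e_1$ contributes $O(\langle t\rangle^{-2})$.

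The function $e$ is continuous, and
$$|e^{(j)}(\lambda)|\lesssim|\lambda|^{-j}\log^{-2}|\lambda|\quad(j=1,2),\qquad e(1/t)-e(-1/t)=O(\log^{-2}t).$$
For large $t$, integrate by parts once in its Fourier integral, gaining a factor $t^{-1}$. On $|\lambda|\le1/t$, replace the exponential by $1+O(t|\lambda|)$. On $|\lambda|\ge1/t$, integrate by parts again. The total is $O(t^{-1}\log^{-2}t)$.

This proves the first bound in (4.3) for $t\ge0$. The same argument works on $B_{R'+1}$ and for $\partial_t\tilde z_1$. For $t<0$, $\tilde z_1$ decays rapidly, because $\tilde z$ vanishes there and grows at most linearly in $H^1$.

The second bound in (4.3) follows from (4.2) and two integrations by parts.

In the nontrapping case, (4.2) and Plancherel's theorem bound $\langle t\rangle^2\zeta(\tilde z-\tilde z_1)$ in $H^1(\mathbb R\times\Omega)$. Hence $\|z\|_{H^1([t-1,t]\times B_{R'+1})}\lesssim k_\mu(t)$ for $t\ge2$. The energy inequality on backward cones and Poincaré's inequality now give (4.4). ∎

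### Waves emitted from a bounded set

If $f\in L^2$ is supported in $B$, then $S_0(t)f$ vanishes for $b\le0$. We claim that
$$[S_0(t)f](r)\lesssim(\tau b)^{-1/2}\|f\|_2\qquad(t\ge0,\ r\ge1,\ b>0).$$
For $b\ge2R'+1$ this is immediate from the kernel.

In the remaining annulus $r\simeq\tau$. The function $w=S_0(t)f$ satisfies $\|\partial_rw\|_2\le\|f\|_2$ and
$$\|\partial_\theta w\|_2=\|S_0(t)\operatorname{div}(x^\perp f)\|_2\le R'\|f\|_2.$$
It also vanishes at the outer edge of the annulus. So its $H^1(dr\,d\theta)$ norm there is $O(\tau^{-1/2}\|f\|_2)$, and the trace theorem on a cylinder proves the claim.

Consequently, for $G$ supported in $\mathbb R\times B$, we have in $\Gamma$
$$[E_0G]\lesssim\int_{-\infty}^{\min(t,b)}\frac{\|G(s)\|_2\,ds}{(b-s)^{1/2}(b-s+r)^{1/2}}.\tag{4.5}$$

The next lemma is the source of the logarithmic gain for $p\le2$.

**Lemma 7.** *Let $G$ be supported in $\{R\le|y|\le R'\}$, with $\|G(s)\|_2\le k_\mu(s)$. Suppose that $E_0G=0$ for $|x|<1$. Then in $\Gamma$,*
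$$[E_0G]\lesssim V_\mu:=(\tau b)^{-1/2}\Big(\frac\mu{\ell(b)}+b^{-1/2}\Big).$$

*Proof.* Integrate (4.1) over $t<N$. For almost every $|x|<1$,
$$0=\iint_{|x-y|<N-s}\operatorname{arccosh}\frac{N-s}{|x-y|}\;G(s,y)\,dy\,ds.$$
Divide by $\log N$ and let $N\to\infty$. Dominated convergence gives $\iint G=0$.

If $b$ is bounded, then $r\simeq\tau$, and (4.5) suffices. Suppose that $b$ is large. For $|s|\le b/2$, the kernel in (4.1) equals
$$(2\pi)^{-1}(\tau^2-r^2)^{-1/2}\big(1+O(\langle s\rangle/b)\big).$$
Since $\iint G=0$, these times contribute at most a constant times
$$(\tau b)^{-1/2}\Big(\int_{|s|>b/2}k_\mu+\frac1b\int_{|s|\le b/2}\langle s\rangle k_\mu\Big)\lesssim V_\mu.$$
By (4.5), the times $s<-b/2$ contribute $O((\tau b)^{-1/2}b^{-1})$, and the times $s>b/2$ contribute $O(k_\mu(b)(b/\tau)^{1/2}\ell(b))$. Both are $O(V_\mu)$. ∎

**Proposition 8.** *Let $z$ be the linear Dirichlet wave with data $(u_0,u_1)$.*

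*(a) If $\mathcal K$ is nontrapping, then $[z]\lesssim V_{|m|}$ in $\Gamma$.*

*(b) For every obstacle, $1<q<2$ and $T\ge2$,*
$$\sup_{0\le t\le T}\|z(t)\|_{L^q}\lesssim T^{2/q-1}/\log T.$$

*Proof.* Put $Z=(1-\chi)\tilde z=E_0([\Delta,\chi]\tilde z)$. By finite speed of propagation, $z=\chi z+Z$ for $t\ge0$.

(a) Apply (4.4) and Lemma 7 to $Z$. On the support of $\chi$ we have $b\simeq\tau$, so $[\chi z]\lesssim k_{|m|}(t)\lesssim V_{|m|}$.

(b) Put $Z_\Lambda=(1-\chi)\tilde z_\Lambda=E_0([\Delta,\chi]\tilde z_\Lambda)$. All norms below are taken over $|x|\le t+R$, with $t\le T$.

Energy conservation and Poincaré's inequality give $\|\chi z\|_q\lesssim1$. Since $\partial_tZ$ is bounded in $L^2$, we have $\|Z-Z_\Lambda\|_2\lesssim\Lambda^{-1}$. Hence
$$\|Z-Z_\Lambda\|_q\lesssim T^{2/q-1}/\Lambda.$$
By (4.3) and Lemma 7, $[Z_1]\lesssim V_1$ and $[Z_\Lambda-Z_1]\lesssim e^{C\Lambda}V_0$. Integrating in $r$ gives
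$$\|Z_1\|_q\lesssim T^{2/q-1}/\log T,\qquad\|Z_\Lambda-Z_1\|_q\lesssim e^{C\Lambda}T^{\frac12(2/q-1)}.$$
Take $\Lambda=1+c\log T$ with $c$ small. ∎

## 5. The inhomogeneous estimate

Recall that $p\le p_c=(3+\sqrt{17})/2<4$. Define
$$\sigma=\max\Big(\frac14,\frac{p-3}2\Big),\qquad W=\tau^{1-p/2}\Big(\frac\tau b\Big)^\sigma\Big(\frac\tau r\Big)^{1/8}.$$
Then $\sigma p<1$ if $p<p_c$, and $\sigma p=1$ if $p=p_c$.

**Proposition 9.** *Let $\mathcal K$ be nontrapping. Let $h\ge0$ be nonincreasing and integrable on $[1,\infty)$. Suppose that $F$ is supported in $\Gamma$ and*
$$[F]_2\le\tau^{-p/2}(\tau/r)^{1/2}h(b).$$
*Then $[EF]\le C\|h\|_{L^1}W$ in $\Gamma$, with $C$ independent of $h$.*

*Proof.* Normalize $\|h\|_1=1$. By monotonicity,
$$h(\beta)\le2/\beta\quad(\beta\ge2),\qquad\int_2^bh(\beta)(1-\beta/b)^{-1/2}\,d\beta\lesssim1.\tag{5.1}$$
Let $w=E_0F$ and $a=\tau+r$. For a source point $(s,y)$ put
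$$\rho=|y|,\qquad\alpha=s+R'+\rho,\qquad\beta=s+R'-\rho.$$
The hypothesis gives
$$\rho\,[F]_2\lesssim\rho^{1/2}\alpha^{(1-p)/2}h(\beta).\tag{5.2}$$

**Step 1: $[w]\lesssim\tau^{1-p/2}(\tau/b)^\sigma$.**

In (4.1), only points with $2\le\beta<b$ and $\alpha<a$ contribute. For fixed $s$ and $\rho$, the angular integral is a convolution on $\mathbb S^1$.

If $\alpha<b$, then $(t-s)^2-|x-y|^2\ge(b-\alpha)(a-\beta)$. Also $a-\beta\ge a(1-\beta/b)$. By (5.1) and (5.2), this region contributes at most a constant times
$$\int_2^b\!\!\int_\beta^b\frac{\alpha^{1-p/2}h(\beta)}{(b-\alpha)^{1/2}(a-\beta)^{1/2}}\,d\alpha\,d\beta\lesssim a^{1-p/2}\Big(\frac ab\Big)^{\frac{p-3}2}.\tag{5.3}$$

Now let $b<\alpha<a$, and let $\vartheta$ be the angle between $x$ and $y$. Then
$$(t-s)^2-|x-y|^2=4r\rho\big(\xi-\sin^2(\vartheta/2)\big),$$
where
$$\xi=\frac{(b-\beta)(a-\alpha)}{(a-b)(\alpha-\beta)}\ge\Big(1-\frac\beta b\Big)\frac b\alpha\,\frac{a-\alpha}{a-b},\qquad1-\xi=\frac{(\alpha-b)(a-\beta)}{(a-b)(\alpha-\beta)}\ge\frac{\alpha-b}\alpha.$$

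Put $\delta=\frac{p-1}{4p}\in(0,\frac14)$ and $1/\nu=1-2\delta$, so that $1<\nu<2$. Young's inequality gives $L^\nu*L^2\subset L^{2p}$. The substitution $\sin(\vartheta/2)=\sqrt\xi\,v$ gives
$$\big\|(\xi-\sin^2(\vartheta/2))_+^{-1/2}\big\|_{L^\nu}^\nu=4\xi^{\frac{1-\nu}2}\int_0^1\frac{dv}{(1-v^2)^{\nu/2}(1-\xi v^2)^{1/2}}\lesssim\big(\xi(1-\xi)\big)^{\frac{1-\nu}2}.$$
So the $L^\nu$ norm of the kernel is $\lesssim(r\rho)^{-1/2}(\xi(1-\xi))^{-\delta}$. After integrating in $\beta$ with (5.1) and (5.2), this region contributes at most a constant times
$$r^{-1/2}\int_b^a\alpha^{\frac{1-p}2}\Big(\frac\alpha b\cdot\frac{a-b}{a-\alpha}\cdot\frac\alpha{\alpha-b}\Big)^\delta d\alpha.$$

If $a\le4b$, this is $\lesssim r^{1/2-\delta}a^{\delta+(1-p)/2}\lesssim a^{1-p/2}$. If $a\ge4b$, then $r\simeq a$, and the endpoint singularities are integrable. The expression is then
$$\lesssim a^{1-p/2}\Big(\frac ab\Big)^\delta\int_{b/a}^1v^{\delta-\frac{p-3}2-1}\,dv\lesssim a^{1-p/2}\Big(\frac ab\Big)^\sigma.$$
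The logarithm that appears when $\delta=(p-3)/2$ is absorbed because $\delta<1/4$. Since $a\simeq\tau$, Step 1 follows.

**Step 2: $\|w(t)\|_{H^1(B)}\lesssim\tau^{1-p/2}$.**

Fix $t$. Sources with $\alpha>\tau+2R'$ do not affect $w(t)$ on $B$.

For $\alpha<\tau-2R'$ and $x\in B$, both the kernel and its $x$-gradient are $O\big(((\tau-\alpha)(\tau-\beta))^{-1/2}\big)$. By (5.3) with $a=b=\tau$, these sources contribute $O(\tau^{1-p/2})$.

Let $F_*$ be the part of $F$ where $|\alpha-\tau|\le2R'$. On its support, $\alpha\simeq\tau$ and $\beta\simeq\langle2s-t\rangle$. By (5.1),
$$\|F_*(s)\|_2\lesssim\tau^{(1-p)/2}\langle2s-t\rangle^{-1}.$$
We also have $\|S_0(t)f\|_{H^1(B)}\lesssim\ell(t)^{1/2}\|f\|_2$. This follows from Plancherel's theorem for frequencies above $1$, and from the Cauchy–Schwarz inequality for frequencies below $1$. Hence $F_*$ contributes $O(\tau^{(1-p)/2}\ell(\tau)^{3/2})$, which is $O(\tau^{1-p/2})$.

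**Step 3: the obstacle.**

Write $EF=(1-\chi)w+U$. Then $U=EG_0$, where $G_0=\chi F-[\Delta,\chi]w$. The source $G_0$ is supported in $B$. By the hypothesis and Step 2, $\|G_0(t)\|_2\lesssim\tau^{1-p/2}$.

The function $k_1$ is integrable and $O(\langle t\rangle^{-1})$, and $p<4$. So (4.4) gives
$$\|U(t)\|_{H^1(B)}\lesssim\int_0^tk_1(t-s)\langle s\rangle^{1-p/2}\,ds\lesssim\tau^{1-p/2}.$$
In particular $[\chi U]\lesssim W$.

Finally, $(1-\chi)U=E_0G$ with $G=(1-\chi)G_0+[\Delta,\chi]U$, and $\|G(t)\|_2\lesssim\tau^{1-p/2}$. For fixed $\theta\in(0,\frac12]$, (4.5) gives
$$[E_0G]\lesssim r^{-\theta}\int_0^b\langle s\rangle^{1-p/2}(b-s)^{\theta-1}\,ds\lesssim b^{1-p/2}(b/r)^\theta.$$
Take $\theta=1/2$ when $r\ge\tau/2$, and $\theta=1/8$ when $r\le\tau/2$. In both cases the right side is $O(W)$. ∎

## 6. Proof of Theorem 1

Write $u=\varepsilon z+v$, where $z$ is as in Proposition 8 and $v=E(\mathbf 1_{t\ge0}|u|^p)$.

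### Parts (b) and (c)

The upper bounds follow from Theorem 2(iii).

For the lower bounds, fix $T\ge2$. For $t\le T$ with $t<T(\varepsilon)$, let $X(t)$ be the supremum of $[v]/W$ over the part of $\Gamma$ up to time $t$. Since $v\in C_tH^1_0$, $X$ is finite and continuous, and $X(0)=0$. Up to time $t$ we have
$$\big[|u|^p\big]_2=[u]^p\lesssim\varepsilon^p[z]^p+X(t)^pW^p.$$

By Proposition 8(a), $[z]^p\lesssim\tau^{-p/2}h_0(b)$, where
$$h_0(b)=b^{-p/2}\big(|m|/\ell(b)+b^{-1/2}\big)^p.$$
This function is nonincreasing. It is integrable on $[1,\infty)$ if $p\ge2$ or $m=0$.

Put $\omega=p(\sigma-\frac{p-3}2)\ge0$. Since $p/8\le1/2$, up to time $T$ we have
$$W^p\le\tau^{-p/2}(\tau/r)^{1/2}h_1(b),\qquad h_1(b)=(T+R')^{\omega}\,b^{-\sigma p}\,\mathbf 1_{b\le T+R'}.$$
Note that $\omega+1-\sigma p=\gamma/2$. Hence $\|h_1\|_1\lesssim H(T)$, where $H(T)=T^{\gamma/2}$ if $p<p_c$, and $H(T)=\log T$ if $p=p_c$.

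Proposition 9, applied to the source truncated at time $t$, gives
$$X(t)\le C\varepsilon^p+CH(T)X(t)^p.$$
If $\varepsilon^{p(p-1)}H(T)\le c$ with $c$ small, continuity yields $X\le2C\varepsilon^p$. Then $\||u|^p\|_{L^2}$ stays bounded, and so does the $H^1\times L^2$ norm of the solution. Hence $T(\varepsilon)>T$. This proves both lower bounds.

### Part (a): the lower bound

Fix $q\in(p,2)$, and put $\nu=q/p\in(1,2)$. For $0\le t\le T$ we have $\|\nabla S(t)f\|_2\le\|f\|_2$ and $\|S(t)f\|_2\le T\|f\|_2$. The Gagliardo–Nirenberg inequality gives $\|S(t)f\|_{\nu'}\lesssim T^{2/\nu'}\|f\|_2$. By duality,
$$\|S(t)f\|_2\lesssim T^{2-2p/q}\|f\|_\nu.$$

Let $Y(t)=T^{1-2/q}\sup_{t'\le t}\|u(t')\|_q$. By the support property, $T^{1-2/q}\|v\|_q\lesssim\|v\|_2$. Proposition 8(b) and Duhamel's formula therefore give
$$Y(t)\le\frac{C\varepsilon}{\log T}+CT^{3-p}Y(t)^p.$$

Take $T=T_1:=c_1T_*(\varepsilon)$. For small $\varepsilon$ we have $T_1^{3-p}(\varepsilon/\log T_1)^{p-1}\simeq c_1^{3-p}$. If $c_1$ is small, continuity yields
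$$Y\le2C\varepsilon/\log T_1.\tag{6.1}$$
Moreover $\|u\|_{2p}^p\lesssim\|u\|_q^{q/2}\|\nabla u\|_2^{p-q/2}$, and $p-q/2<1$. The energy inequality and Gronwall's lemma keep the $H^1\times L^2$ norm bounded. So $T(\varepsilon)>T_1$.

### Part (a): the upper bound

For $m>0$ this is part of Theorem 2. Let $m<0$, and recall the convex function $M(t)=\int u\phi_0$. By (6.1) and Hölder's inequality, for $t\le T_1$,
$$M'(t)-\varepsilon m=\int_0^t\!\int|u|^p\phi_0\lesssim T_1^{3-p}\,(\log T_1)\Big(\frac\varepsilon{\log T_1}\Big)^p\lesssim c_1^{3-p}\varepsilon.$$
Fixing $c_1$ small enough, we obtain
$$-M(T_1)\gtrsim\varepsilon T_1\simeq T_1^{4-2p'}\ell(T_1).$$

Suppose that $T\ge8T_1$ and $2T<T(\varepsilon)$. By (3.6), there are $t_2\in[T/8,T/4]$ and $t_3\in[T/2,T]$ with
$$|M(t_2)|+|M(t_3)|\lesssim T^{4-2p'}\ell(T).$$
Write $t_2=\theta T_1+(1-\theta)t_3$, where $1/4\le\theta\le1$. Convexity gives $-M(T_1)\le4(|M(t_2)|+|M(t_3)|)$. Hence
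$$T_1^{4-2p'}\ell(T_1)\lesssim T^{4-2p'}\ell(T).$$
Since $4-2p'<0$, this forces $T\lesssim T_1$. Thus $T(\varepsilon)\lesssim T_*(\varepsilon)$. ∎

## References

[B] N. Burq, Décroissance de l'énergie locale de l'équation des ondes pour le problème extérieur et absence de résonance au voisinage du réel, *Acta Math.* 180 (1998), 1–29.

[CD] T. J. Christiansen, K. Datchev, Low energy scattering asymptotics for planar obstacles, arXiv:2210.05744.

[CDY] T. J. Christiansen, K. Datchev, M. Yang, From resolvent expansions at zero to long time wave expansions, arXiv:2408.03234.

[DZ] S. Dyatlov, M. Zworski, *Mathematical Theory of Scattering Resonances*, AMS, 2019.

[IKTW] T. Imai, M. Kato, H. Takamura, K. Wakasa, The sharp lower bound of the lifespan of solutions to semilinear wave equations with low powers in two space dimensions, arXiv:1610.05913.

[J] F. John, Blow-up of solutions of nonlinear wave equations in three space dimensions, *Manuscripta Math.* 28 (1979), 235–268.

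[K] H. Kubo, Almost global existence for nonlinear wave equations in an exterior domain in two space dimensions, arXiv:1204.3725.

[Li] H. Lindblad, Blow-up for solutions of $\Box u=|u|^p$ with small initial data, *Comm. Partial Differential Equations* 15 (1990), 757–821.

[LLWW] N.-A. Lai, M. Liu, K. Wakasa, C. Wang, Lifespan estimates for 2-dimensional semilinear wave equations in asymptotically Euclidean exterior domains, arXiv:2006.12192.

[LW] M. Liu, C. Wang, The blow up of solutions to semilinear wave equations on asymptotically Euclidean manifolds, arXiv:1912.02540.

[LZ1] N.-A. Lai, Y. Zhou, Finite time blow up to critical semilinear wave equation outside the ball in 3-D, *Nonlinear Anal.* 125 (2015), 550–560.

[LZ2] N.-A. Lai, Y. Zhou, Nonexistence of global solutions to critical semilinear wave equations in exterior domain in high dimensions, *Nonlinear Anal.* 143 (2016), 89–104.

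[MS] R. Melrose, J. Sjöstrand, Singularities of boundary value problems I, II, *Comm. Pure Appl. Math.* 31 (1978), 593–617; 35 (1982), 129–168.

[SSW] H. F. Smith, C. D. Sogge, C. Wang, Strichartz estimates for Dirichlet-wave equations in two dimensions with applications, *Trans. Amer. Math. Soc.* 364 (2012), 3329–3347.

[SW] M. Sobajima, K. Wakasa, Finite time blowup of solutions to semilinear wave equation in an exterior domain, *J. Math. Anal. Appl.* 484 (2020), 123667.

[T] H. Takamura, Improved Kato's lemma on ordinary differential inequality and its application to semilinear wave equations, *Nonlinear Anal.* 125 (2015), 227–240.

[V] B. R. Vainberg, *Asymptotic Methods in Equations of Mathematical Physics*, Gordon and Breach, 1989.

[WY] K. Wakasa, B. Yordanov, Blow-up of solutions to critical semilinear wave equations with variable coefficients, *J. Differential Equations* 266 (2019), 5360–5376.

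[YZ] B. Yordanov, Q. S. Zhang, Finite time blow up for critical wave equations in high dimensions, *J. Funct. Anal.* 231 (2006), 361–374.

[Z] Y. Zhou, Lifespan of classical solutions to $\Box u=|u|^p$ in two space dimensions, *Chinese Ann. Math. Ser. B* 14 (1993), 225–236.

[ZH] Y. Zhou, W. Han, Blow-up of solutions to semilinear wave equations with variable coefficients and boundary, *J. Math. Anal. Appl.* 374 (2011), 585–601.
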